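\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[The small aspect ratio limit for large data]{The small aspect ratio limit of the Navier-Stokes equations for large data: a scale-critical regularity condition and the exact rate of the hydrostatic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier-Stokes equations in a layer of aspect ratio $\ep$, with horizontal viscosity $1$ and vertical viscosity $\ep^2$. Li and Titi proved that their solutions converge to those of the primitive equations at the rate $\ep$, and that $H^2$ data give global strong solutions once $\ep$ is extremely small. We prove global regularity whenever the initial velocity $U_0$, regarded as a function on the layer of fixed depth, satisfies $\ep\|U_0\|_3^3\le e^{-C(1+\|U_0\|_2)}$. This admits every $L^3$ datum for small $\ep$, and data as large as $|\log\ep|$. The proof rests on a new Lyapunov functional. It goes beyond the range of the hydrostatic approximation, which we show to fail for some smooth data of size $|\log\ep|^{1/2}$. On bounded sets of $H^1$ data, we prove that the exact order of the error is $\ep^2|\log\ep|^{1/2}$. For arbitrary finite energy data, we obtain smoothness after a time of order $\ep^{4/3}$, and strong convergence along subsequences.
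\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The ocean is much wider than it is deep, and large-scale models therefore replace the vertical momentum equation by the hydrostatic balance. The resulting primitive equations are globally well-posed. It is natural to ask how thin the layer must be for the Navier-Stokes equations to share this property, and how accurate the approximation then is. This paper gives quantitative answers to both questions, in the setting of Li--Titi \cite{LT}.

Let $M=(0,L_1)\times(0,L_2)$, $\Omega=M\times(-1,1)$ and $0<\ep\le1$. Take the Navier-Stokes equations in $M\times(-\ep,\ep)$, with horizontal viscosity $1$ and vertical viscosity $\ep^2$, and divide the vertical variable and the vertical velocity by $\ep$. This gives the scaled Navier-Stokes equations for $u_\ep=(v_\ep,w_\ep)$ in $\Omega$,
\begin{equation*}
(SNS)\quad\left\{
\begin{array}{l}
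\partial_tv_\ep+(u_\ep\cdot\nabla)v_\ep-\Delta v_\ep+\nabla_Hp_\ep=0,\\
\nabla_H\cdot v_\ep+\partial_zw_\ep=0,\\
\ep^2(\partial_tw_\ep+u_\ep\cdot\nabla w_\ep-\Delta w_\ep)+\partial_zp_\ep=0,
\end{array}\right.
\end{equation*}
where $\nabla_H$ is the gradient in $x_H=(x,y)$. The formal limit is the system of primitive equations for $u=(v,w)$,
\begin{equation*}
(PEs)\quad\left\{
\begin{array}{l}
\partial_tv+(u\cdot\nabla)v-\Delta v+\nabla_Hp=0,\\
\nabla_H\cdot v+\partial_zw=0,\qquad\partial_zp=0.
\end{array}\right.
\end{equation*}
In both systems the unknowns are periodic in $x,y,z$. The horizontal velocity and the pressure are even in $z$, and the vertical velocity is odd. We call $u_0=(v_0,w_0)\in L^2(\Omega)$ \emph{admissible} if it has these symmetries, is divergence-free, and has mean zero. Then $w_0=-\int_0^z\nabla_H\cdot v_0\,dz'$, so we also speak of an admissible $v_0$. The solutions keep mean zero.

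We write
$$
U_\ep=(v_\ep,\ep w_\ep),\qquad U_0=(v_0,\ep w_0),\qquad\nabla_\ep=(\nabla_H,\ep^{-1}\partial_z).
$$
Thus $U_\ep$ is the physical velocity, and (SNS) reads
\begin{equation}\label{NSU}
\partial_tU_\ep+(U_\ep\cdot\nabla_\ep)U_\ep-\Delta U_\ep+\nabla_\ep p_\ep=0,\qquad\nabla_\ep\cdot U_\ep=0.
\end{equation}
The $L^q$ norm over the spatial domain of a function is denoted by $\|\cdot\|_q$, and $\bar f=\frac12\int_{-1}^1f\,dz$. For a time interval $I$ we set
$$
\|Z\|_{E(I)}^2=\sup_{t\in I}\|Z(t)\|_2^2+\int_I\|\nabla Z\|_2^2\,dt,\qquad E=E(0,\infty).
$$

\begin{definition}
A Leray-Hopf solution of (SNS) is a weak solution $U_\ep\in C_w([0,\infty);L^2)\cap L^2(0,\infty;H^1)$ of \eqref{NSU}, with the above symmetries and with $U_\ep(0)=U_0$, such that
\begin{equation}\label{EI}
\|U_\ep(t)\|_2^2+2\int_s^t\|\nabla U_\ep\|_2^2\,dt'\le\|U_\ep(s)\|_2^2\qquad\mbox{for all }t\ge s
\end{equation}
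holds with $s=0$. It satisfies the strong energy inequality if \eqref{EI} also holds for a.e.\ $s>0$.
\end{definition}

Leray's construction gives such a solution, with the strong energy inequality, for every admissible datum. For (PEs), weak solutions go back to Lions--Temam--Wang \cite{LTW}, and global strong solutions for $H^1$ data to Cao--Titi \cite{CT}. Kashiwabara \cite{KAS} recently obtained single exponential $H^1$ bounds. Li--Liu--Titi--Wang \cite{LLTW} showed that weak solutions of (PEs) can be non-unique for data in $L^q$, $q<4$.

Weak convergence of (SNS) to (PEs) is due to Az\'erad--Guill\'en \cite{AG}. With $(V_\ep,W_\ep)=(v_\ep-v,w_\ep-w)$, Li--Titi \cite[Theorems 1.1 and 1.2]{LT} proved that $\|(V_\ep,\ep W_\ep)\|_E\le C\ep$ for $v_0\in H^1$. For $v_0\in H^2$ and $\ep<\ep_0(\|v_0\|_{H^2})$, they proved that (SNS) has a global strong solution, and that
\begin{equation}\label{LTH2}
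\|\nabla(V_\ep,\ep W_\ep)\|_E\le C(\|v_0\|_{H^2})\,\ep.
\end{equation}
If one follows the constants in their proof, $1/\ep_0$ is a four times iterated exponential of the size of the data. First order convergence in maximal regularity norms was obtained by Furukawa et al.\ \cite{F1} and, for no-slip walls, by Furukawa--Giga--Kashiwabara \cite{FGK}. Other scalings of the vertical viscosity are treated in \cite{LTY,F2}, and small data in Besov spaces in Lemari\'e \cite{LEM}. For linear waves, the approximation is known to be of second order, see Wirth \cite{WIR}. In these works, regularity of large solutions of (SNS) is deduced from their closeness to a solution of the limit system. The theory of thin domains with isotropic viscosity, see Raugel--Sell \cite{RS}, Iftimie \cite{IFT} and Kukavica--Ziane \cite{KZ}, does not apply here. It uses that the $z$-dependent part of the flow is damped at the rate $\ep^{-2}$, while in (SNS) this rate is of order one.

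Our first result gives global regularity without reference to (PEs).

\begin{theorem}\label{thm1}
There are positive constants $c_0,C_0,C$, depending only on $L_1$ and $L_2$, with the following property. Let $u_0\in L^3(\Omega)$ be admissible, and suppose that
\begin{equation}\label{small}
\int_\Omega\frac{|U_0|^2}{\log^2\big(1+(\ep|U_0|)^{-1/2}\big)}\,dxdydz\le c_0.
\end{equation}
Then (SNS) has exactly one Leray-Hopf solution. It is smooth for $t>0$, and belongs to $L^\infty(0,\infty;L^3)\cap L^3(0,\infty;L^9)$.

Condition \eqref{small} holds whenever
\begin{equation}\label{crit}
\ep\|U_0\|_3^3\le e^{-C_0(1+\|U_0\|_2)},
\end{equation}
and in this case
\begin{equation}\label{L3}
\sup_{t\ge0}\|U_\ep\|_3^3+\int_0^\infty\|U_\ep\|_9^3\,dt\le C\big(1+e^{C_0(1+\|U_0\|_2)}\|U_0\|_3^3\big).
\end{equation}
\end{theorem}

The second result determines the rate of convergence under the hypotheses of \cite[Theorem 1.1]{LT}.

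\begin{theorem}\label{thm2}
Let $R>0$ and $\Lambda=\log(e/\ep)$. There are positive constants $c_R,C_R$, depending only on $R,L_1,L_2$, such that the following statements hold for every Leray-Hopf solution of (SNS), and the strong solution of (PEs) with the same datum.

(i) If $v_0$ is admissible and $\|v_0\|_{H^1}\le R$, then
$$
\|(V_\ep,\ep W_\ep)\|_E+\|W_\ep\|_{L^2(0,\infty;L^2)}\le C_R\,\ep^2\Lambda^{1/2}.
$$

(ii) For every sufficiently small $\ep$, there is a smooth admissible $v_0$, with $\|v_0\|_{H^1}\le R$, such that
$$
\sup_{t\ge0}\|V_\ep(t)\|_2\ge c_R\,\ep^2\Lambda^{1/2}.
$$
\end{theorem}

These results have the following consequences for $H^2$ data and for data of finite energy.

\begin{corollary}\label{cor}
There is a constant $C_1$, depending only on $L_1$ and $L_2$, such that the following hold for admissible data.

(i) If $v_0\in H^2(\Omega)$, then (SNS) has a global strong solution, satisfying \eqref{LTH2}, for all
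$$
\ep\le e^{-C_1(1+\|v_0\|_2)}(1+\|v_0\|_{H^2})^{-3/4}.
$$

(ii) Let $u_0\in L^2(\Omega)$, and let $U_\ep$ be Leray-Hopf solutions satisfying the strong energy inequality. Then $U_\ep$ is smooth for
$$
t\ge e^{C_1(1+\|u_0\|_2)}\ep^{4/3}.
$$
Every sequence $\ep\to0$ has a subsequence along which $\|U_\ep-(v,0)\|_E\to0$. Here $v\in C([0,\infty);L^2)$, $v(0)=v_0$, and $v$ is a strong solution of (PEs) for $t>0$.
\end{corollary}

Theorem \ref{thm1} applies to data of size $c|\log\ep|$. The last result shows that the hydrostatic approximation breaks down well before this size is reached. We call $v_0$ \emph{planar} if it is independent of $y$ and its second component vanishes.

\begin{theorem}\label{thm3}
There are positive constants $c,C$, depending only on $L_1$ and $L_2$, such that the following hold for all sufficiently small $\ep$.

(i) There is a smooth, admissible, planar $v_0$ with
$$
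\|v_0\|_{H^2}\le C|\log\ep|^{1/2},\qquad\sup_{t\ge0}\|V_\ep(t)\|_2\ge c.
$$

(ii) If $v_0$ is admissible and planar, and $\|v_0\|_{H^1}\le c|\log\ep|^{1/2}$, then $\|(V_\ep,\ep W_\ep)\|_E\le\ep$.
\end{theorem}

\begin{remark}
(i) The left-hand side of \eqref{crit} is the cube of the $L^3$ norm of the velocity in the physical layer $M\times(-\ep,\ep)$. This norm is invariant under the Navier-Stokes scaling. No derivative of the datum is needed, and only the energy enters the exponent. In particular, Theorem \ref{thm1} covers $L^3$ data for which (PEs) has a continuum of solutions \cite{LLTW}.

(ii) By Theorem \ref{thm3}, an argument which keeps the solutions of the two systems $o(1)$-close cannot reach all data of size $C|\log\ep|^{1/2}$. Hence it cannot give Theorem \ref{thm1}, whatever bounds are available for (PEs). The same theorem shows that $C_R$ in Theorem \ref{thm2} grows at least like $e^{cR^2}$.

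(iii) We do not know whether the exponential in \eqref{crit} can be replaced by a small constant. We also do not know whether Theorem \ref{thm3}(ii) holds for data that are not planar, or whether the whole family converges in Corollary \ref{cor}(ii).
\end{remark}

To prove Theorem \ref{thm1}, we show that a functional equivalent to the integral in \eqref{small} decreases in time. Only the pressure can make it grow. The mean $\bar p$ is a two-dimensional object, as in \cite{CT}, and its contribution is at first sight of the size of $\|U_\ep\|_2$ times the dissipation. But this contribution vanishes for a constant weight, and our weight varies slowly. A commutator estimate turns this into a gain of one logarithm. The idea is akin to the nonlinear commutators of Rochberg--Weiss \cite{RW} and Iwaniec--Sbordone \cite{IS}; here the weight is frozen on each vertical line. The remainder $p-\bar p$ is estimated by horizontal derivatives alone, using incompressibility as in Chemin et al.\ \cite{CDGG}. For Lebesgue norms as Lyapunov functions of small Navier-Stokes solutions, see Kato \cite{KATO}.

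The upper bound in Theorem \ref{thm2} starts from the relative energy inequality of \cite{LT} and from the parabolic equation for $w$, which was used in \cite{F1}. The logarithm comes from the failure of the embedding of $H^1(M)$ in $L^\infty(M)$, and the lower bound uses Moser's concentrating functions. Theorem \ref{thm3} is based on a shear instability of the kind studied by Renardy \cite{REN}. The passage to the nonlinear problem follows the scheme of Guo--Strauss \cite{GS} and Grenier \cite{GRE}. For a failure of the hydrostatic limit in the inviscid stratified case, see \cite{BCE}. In our case the shear is unstable for both systems, and the point is to find a perturbation which excites the instability in only one of them.

Section \ref{sec2} contains preliminary lemmas. The Lyapunov inequality is derived in Section \ref{sec3}, and Theorem \ref{thm1} in Section \ref{sec4}. Theorem \ref{thm2}, Corollary \ref{cor} and Theorem \ref{thm3} are proved in Sections \ref{sec5}, \ref{sec6} and \ref{sec7}. Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $L_1$ and $L_2$.

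\section{Preliminaries}\label{sec2}

For $s>0$, set
$$
\omega(s)=\frac1{\log^2(1+s^{-1/2})},\qquad N(s)=s\,\omega(s)^{1/2},\qquad\Phi(s)=\int_0^sr\omega(r)\,dr.
$$
These functions, and also $s^2/\omega(s)$, are extended by zero at $s=0$.

\begin{lemma}\label{weight}
For all $s,m>0$,
\begin{gather}
0<\frac{s\omega'(s)}{\omega(s)}\le\min\{1,\omega(s)^{1/2}\},\label{w1}\\
\omega^{1/2}\le N'\le\tfrac32\omega^{1/2},\qquad\tfrac13N^2\le\Phi\le\tfrac12N^2,\label{w2}\\
s\le\omega(s)\le4\omega(s^2),\qquad\omega(s)^3\le CN(s)^2\ \mbox{ if }s\ge1,\label{w3}\\
s|\omega(s)-\omega(m)|\le m\,\omega(m)^{3/2}\Big(1+\frac{N(s)^2}{N(m)^2}\Big).\label{w4}
\end{gather}
If $h(s)$ is one of $s^2$, $s^2/\omega(s)$, $\omega(s)^3$, then
\begin{equation}\label{w5}
h(s)\le h(m)\Big(1+\frac{N(s)^2}{N(m)^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $r=s^{-1/2}$ and $\lambda(s)=\log(1+r)$. Then $-2s\lambda'=r/(1+r)\le\min\{1,\lambda\}$, which gives \eqref{w1}. Thus $\omega$ increases and $\omega(s)/s$ decreases, and \eqref{w2} and the last inequality in \eqref{w3} follow. The other two follow from $\lambda\le r$ and $1+r^2\le(1+r)^2$.

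If $s\le m$, then \eqref{w1} gives $\omega(m)-\omega(s)\le\omega(m)^{3/2}\log(m/s)$, and $s\log(m/s)\le m$. If $s\ge m$, then
$$
1-\frac{\omega(m)}{\omega(s)}\le2\,\frac{\lambda(m)-\lambda(s)}{\lambda(m)}\le\omega(m)^{1/2}\log\frac sm\le\omega(m)^{1/2}\frac sm.
$$
Multiplying by $s\omega(s)$, we get \eqref{w4}. Finally, in each of the three cases $h$ increases and $h/N^2$ decreases, which gives \eqref{w5}.
\end{proof}

In particular, $a\mapsto\Phi(|a|)$ is a convex $C^2$ function on $\mathbb R^3$. Its gradient is $\omega(|a|)a$, and its Hessian lies between $\omega(|a|)I$ and $2\omega(|a|)I$.

\begin{lemma}\label{poin}
If $U$ is a smooth periodic vector field with mean zero, then
$$
\|N(|U|)\|_{H^1(\Omega)}^2\le C\int_\Omega\omega(|U|)|\nabla U|^2.
$$
\end{lemma}

\begin{proof}
The gradient is controlled by \eqref{w2}. Let $Y(a)=\omega(|a|)^{1/2}a$. Its derivative is symmetric, with eigenvalues between $\omega(|a|)^{1/2}$ and $\frac32\omega(|a|)^{1/2}$. At least half of the segment $[a,b]$ is at distance at least $|a-b|/4$ from the origin. Hence
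$$
|Y(a)-Y(b)|\ge\tfrac12|a-b|\,\omega(|a-b|/4)^{1/2}\ge\tfrac14N(|a-b|).
$$
By the Jensen and Poincar\'e inequalities,
$$
\int_\Omega\Phi(|U|)\le\frac1{|\Omega|}\int_\Omega\int_\Omega\Phi(|U(X)-U(X')|)\,dXdX'\le C\|\nabla(Y(U))\|_2^2,
$$
and the conclusion follows from \eqref{w2}.
\end{proof}

The multipliers $\xi_i\xi_j/|\xi|^2$, set to zero at $\xi=0$, are bounded on $L^q$ of a rectangular torus for $1<q<\infty$. By transference \cite[Chapter VII]{SW}, the bounds do not depend on the periods. We also need the following form of the Marcinkiewicz theorem.

\begin{lemma}\label{marc}
Let $\mathcal T$ be a linear operator bounded on $L^{5/4}$ and on $L^4$. Let $A(0)=0$, and let $A(t)>0$ and $\frac43\le tA'(t)/A(t)\le3$ for $t>0$. Then
$$
\int A(|\mathcal Tf|)\le C\int A(|f|),
$$
where $C$ depends only on the two norms of $\mathcal T$.
\end{lemma}

\begin{proof}
Splitting $f$ at height $t$ gives
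$$
|\{|\mathcal Tf|>t\}|\le Ct^{-5/4}\int_{|f|>t}|f|^{5/4}+Ct^{-4}\int_{|f|\le t}|f|^4.
$$
Integrate against $A'(t)dt\le3A(t)dt/t$, and use $\int_0^sA(t)t^{-9/4}dt\le12A(s)s^{-5/4}$ and $\int_s^\infty A(t)t^{-5}dt\le A(s)s^{-4}$.
\end{proof}

We recall two known results. The first is the Prodi--Serrin--Ladyzhenskaya theorem, see \cite[Chapter 8]{RRS}. For fixed $\ep$, its proof applies to \eqref{NSU} without change, since the viscous term is elliptic and commutes with the projection onto the fields with $\nabla_\ep\cdot U=0$.

\begin{lemma}\label{serrin}
Strong solutions of \eqref{NSU} satisfy
\begin{equation}\label{H1}
\frac d{dt}\|\nabla U_\ep\|_2^2+\|\Delta U_\ep\|_2^2\le C\ep^{-3}\|U_\ep\|_9^3\|\nabla U_\ep\|_2^2.
\end{equation}
They continue, and remain smooth if the datum is smooth, as long as $\int_0^t\|U_\ep\|_9^3\,dt'$ is finite. A Leray-Hopf solution in $L^3(0,\infty;L^9)$ is smooth for $t>0$, and is the only Leray-Hopf solution with its datum.
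\end{lemma}

\begin{lemma}[see \cite{CT} and {\cite[Lemma 2.2, Proposition 3.4]{LT}}]\label{PE}
If $v_0$ is admissible and $\|v_0\|_{H^1}\le R$, then (PEs) has a unique global strong solution, $v\in C([0,\infty);H^1)$, and
$$
\sup_{t\ge0}\|v\|_{H^1}^2+\int_0^\infty(\|v\|_{H^2}^2+\|\partial_tv\|_2^2)\,dt\le C_R\|v_0\|_{H^1}^2.
$$
Moreover, $\|(u\cdot\nabla)v\|_2\le C\|v\|_{H^1}\|v\|_{H^2}$.
\end{lemma}

This solution is smooth if $v_0$ is smooth, see \cite[Section 3]{LT} and the references there.

\section{A priori estimates on the scaled Navier-Stokes equations}\label{sec3}

Let $U_\ep$ be a smooth solution of \eqref{NSU} with admissible datum, and fix $\theta\in[\ep,1]$. We study
$$
\mathcal F_\theta=\theta^{-2}\int_\Omega\Phi(\theta|U_\ep|),\qquad\mathcal D_\theta=\int_\Omega\omega(\theta|U_\ep|)|\nabla U_\ep|^2.
$$
To remove $\theta$ from the weight, set
$$
U(x_H,z,t)=\theta U_\ep(\theta x_H,z,\theta^2t),\qquad p(x_H,z,t)=\theta^2p_\ep(\theta x_H,z,\theta^2t),\qquad\gamma=\ep/\theta\le1.
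$$
On $\Omega'=M'\times(-1,1)$, where $M'=\theta^{-1}M$, we have
\begin{equation}\label{resc}
\partial_tU+(U\cdot\nabla_\gamma)U-\Delta_HU-\theta^2\partial_z^2U+\nabla_\gamma p=0,\qquad\nabla_\gamma\cdot U=0.
\end{equation}
In this section $U=(v,U_3)$, $\partial_3=\gamma^{-1}\partial_z$, the pressure has mean zero, and integrals are over $\Omega'$ or $M'$. When $\omega$ and $N$ have no argument, they are evaluated at $|U|$. Put
$$
\kappa^2=\int N^2,\qquad d^2=\int\omega\,(|\nabla_HU|^2+\theta^2|\partial_zU|^2),\qquad g=\omega^{1/2}|\nabla_HU|.
$$
Then $\int\Phi(|U|)=\mathcal F_\theta$ and $d^2=\theta^2\mathcal D_\theta$, at corresponding times. Lemma \ref{poin}, applied to $\theta U_\ep$, gives $\theta\kappa\le Cd$.

Multiplying \eqref{resc} by $\omega U$ and integrating, we get
\begin{equation}\label{basic}
\frac d{dt}\int\Phi(|U|)+d^2\le J_1+J_2+J_3,
\end{equation}
where
$$
J_1=-\int_{\Omega'}\omega v\cdot\nabla_H\bar p,\quad J_2=\int_{\Omega'}(p-\bar p)\nabla_H\cdot(\omega v),\quad J_3=-\int_{\Omega'}\omega U_3\,\partial_3p.
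$$
Since $\partial_3U_3=-\nabla_H\cdot v$, we have $2\nabla_H\cdot(vU_3)+\partial_3(U_3^2)=2v\cdot\nabla_HU_3$. The pressure equation therefore takes the form
\begin{equation}\label{press}
-\nabla_\gamma\cdot\nabla_\gamma p=\nabla_\gamma\cdot f,\qquad f=(f_H,f_3)=\big(\nabla_H\cdot(v\otimes v),\ 2v\cdot\nabla_HU_3\big).
\end{equation}
No vertical derivative occurs in $f$, and $|f|\le C|U|\omega^{-1/2}g$.

Define three functions on $M'$ by
$$
n=\big(\overline{N^2}\big)^{1/2},\qquad N(m)=n,\qquad G=\big(\overline{g^2}\big)^{1/2}.
$$
Thus $m$ is a mean speed on the vertical line over $x_H$. Where $n=0$, the velocity vanishes on this line, and the quotients below are read as zero. Averaging \eqref{w4} and \eqref{w5} in $z$, we find
\begin{gather}
\overline{|U|\,|\omega-\omega(m)|}\le2m\,\omega(m)^{3/2},\label{col1}\\
\overline{|U|^2}\le2m^2,\qquad\overline{|U|^2/\omega}\le2m^2/\omega(m),\qquad\overline{\omega^3}\le2\omega(m)^3.\label{col2}
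\end{gather}
The function $n$ is Lipschitz, with $|\nabla_Hn|\le\frac32G$. Also $\|n\|_2\le\kappa$ and $\|G\|_2\le d$. By scaling, the Gagliardo--Nirenberg inequality on $M'$ reads
$$
\|n\|_q\le C_q\|n\|_2^{2/q}(\|\nabla_Hn\|_2+\theta\|n\|_2)^{1-2/q}.
$$
Since $\theta\kappa\le Cd$, it gives
\begin{equation}\label{GN}
\|n\|_4^2\le C\kappa d,\qquad\|n\|_5^5\le C\kappa^2d^3.
\end{equation}

We begin with the part of the pressure that survives in the hydrostatic limit.

\begin{proposition}[Estimate on the mean pressure]\label{meanp}
We have $|J_1|\le C\kappa d^2$.
\end{proposition}

\begin{proof}
We may assume $\kappa>0$. Write $\overline{\omega v}=\omega(m)\bar v+\overline{(\omega-\omega(m))v}$. On $\{n>0\}$, it follows from \eqref{col2}, \eqref{w1} and \eqref{w2} that
$$
|\bar v|\,|\nabla_H\omega(m)|\le C\omega(m)^{3/2}|\nabla_Hm|\le C\omega(m)|\nabla_Hn|\le C\omega(m)G.
$$
Thus $\omega(m)\bar v$ is Lipschitz, and its gradient vanishes a.e.\ on $\{n=0\}$. We integrate by parts in this term, using $\nabla_H\cdot\bar v=0$, and apply \eqref{col1} to the other. This gives
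\begin{equation}\label{J1}
|J_1|\le C\int_{M'}|\bar p|\,\omega(m)G+C\int_{M'}|\nabla_H\bar p|\,m\,\omega(m)^{3/2}.
\end{equation}
By the vertical mean of \eqref{press}, $\bar p$ and $\nabla_H\bar p$ are obtained from $\overline{v\otimes v}$ and $\bar f_H$, respectively, by two-dimensional multipliers $\xi_i\xi_j/|\xi|^2$. Define $A_1$ and $A_2$ by
$$
A_1(s^2)=N(s)^4,\qquad A_2\big(s^3\omega(s)^{1/2}\big)=N(s)^4.
$$
With $\delta=s\omega'(s)/\omega(s)\in(0,1]$, the values of $tA'/A$ are $2+\delta\in[2,3]$ for $A_1$, and $(4+2\delta)/(3+\delta/2)\in[\frac43,\frac{12}7]$ for $A_2$. So Lemma \ref{marc} applies to both.

Distinguishing $|\bar p|\le m^2$ from $|\bar p|>m^2$, we see that $|\bar p|^2\omega(m)^2\le n^4+A_1(|\bar p|)$. Since $|\overline{v\otimes v}|\le2m^2$, Lemma \ref{marc} gives $\|\bar p\,\omega(m)\|_2^2\le C\|n\|_4^4$. By \eqref{GN}, the first term in \eqref{J1} is at most $C\kappa d^2$.

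In the same way, comparing $\kappa|\nabla_H\bar p|$ with $m^3\omega(m)^{1/2}$, we get
$$
\kappa|\nabla_H\bar p|\,m\,\omega(m)^{3/2}\le n^4+A_2(\kappa|\nabla_H\bar p|).
$$
By the Cauchy--Schwarz inequality in $z$ and \eqref{col2},
$$
|\bar f_H|\le Cm\,\omega(m)^{-1/2}G=C\frac G{n^2}\,m^3\omega(m)^{1/2}.
$$
As $A_2(rt)\le(1+r^2)A_2(t)$ for $r\ge0$, this implies $A_2(\kappa|\bar f_H|)\le C(n^4+\kappa^2G^2)$. By Lemma \ref{marc} and \eqref{GN}, the second term in \eqref{J1} is at most
$$
C\kappa^{-1}\big(\|n\|_4^4+\kappa^2\|G\|_2^2\big)\le C\kappa d^2.\qedhere
$$
\end{proof}

\begin{proposition}[Estimate on the non-hydrostatic pressure]\label{fluct}
If $\kappa\le1$, then $|J_2|+|J_3|\le C\kappa^{1/3}d^2$.
\end{proposition}

\begin{proof}
The domain $\Omega'$ can be divided into boxes with horizontal sides between $L_i$ and $2L_i$. Hence the embeddings $W^{1,3/2}(\Omega')\subset L^3$ and $H^1(\Omega')\subset L^6$ hold uniformly in $\theta$.

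Since $\omega\ge|U|$, we have $(|U|\omega^{-1/2})^6\le N^2$. So \eqref{press}, after the change of variable $z\mapsto\gamma z$, gives
\begin{equation}\label{gradp}
\|\nabla_\gamma p\|_{3/2}\le C\|f\|_{3/2}\le C\kappa^{1/3}d.
\end{equation}
As $\gamma\le1$, the Poincar\'e inequality in $z$ and the Sobolev embedding yield
$$
\|p-\bar p\|_2+\|p-\bar p\|_3\le C\kappa^{1/3}d.
$$
By \eqref{w1} and \eqref{w3}, $|\nabla_H\cdot(\omega v)|\le C\omega^{1/2}g\le C(1+N^{1/3})g$. Therefore
$$
|J_2|\le C\big(\|p-\bar p\|_2+\kappa^{1/3}\|p-\bar p\|_3\big)d\le C\kappa^{1/3}d^2.
$$

In view of \eqref{gradp}, it remains to prove $\|\omega U_3\|_3\le Cd$. The function $N_3=N(|U_3|)$ vanishes at $z=0$. Since $|\partial_zU_3|\le|\nabla_H\cdot v|$ and $\omega(|U_3|)\le\omega$, its full gradient satisfies $|\nabla N_3|\le Cg$. Hence $\|N_3\|_q\le Cd$ for $2\le q\le6$. Let $m_3=\max_z|U_3|$ and $n_3=N(m_3)$. From $n_3^q\le q\int_{-1}^1N_3^{q-1}|\partial_zN_3|\,dz$, we obtain
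$$
\|n_3\|_3+\|n_3\|_4\le Cd.
$$
We claim that
$$
m_3^3\,\omega(m)^3\le C(n_3^2n^2+n_3^3+n^5).
$$
There are three cases, and we use \eqref{w3}. If $m\ge1$, then $m_3^3\le n_3^2$ and $\omega(m)^3\le Cn^2$. If $m<1$ and $m_3\ge m^2$, then $\omega(m)\le C\omega(m)^{1/2}\le C\omega(m_3)^{1/2}$, so $m_3\omega(m)\le Cn_3$. If $m<1$ and $m_3<m^2$, then $m_3^3\omega(m)^3\le n^6\le Cn^5$. This proves the claim. By \eqref{col2} and \eqref{GN},
$$
\|\omega U_3\|_3^3\le C\big(\|n_3\|_4^2\|n\|_4^2+\|n_3\|_3^3+\|n\|_5^5\big)\le Cd^3.\qedhere
$$
\end{proof}

Returning to the original variables, we obtain the main estimate.

\begin{proposition}[Lyapunov inequality]\label{lyap}
There is $c_0>0$, depending only on $L_1$ and $L_2$, such that if $\ep\le\theta\le1$ and $\mathcal F_\theta(0)\le c_0$, then
$$
\frac d{dt}\mathcal F_\theta+\frac12\mathcal D_\theta\le0
$$
as long as $U_\ep$ is smooth. On this time interval,
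\begin{equation}\label{apriori}
\sup_t\|U_\ep\|_3^3+\int\|U_\ep\|_9^3\,dt\le C/\theta.
\end{equation}
\end{proposition}

\begin{proof}
We have $\kappa^2\le3\mathcal F_\theta$. By Propositions \ref{meanp} and \ref{fluct}, we can choose $c_0$ so that the right-hand side of \eqref{basic} is at most $d^2/2$ whenever $\mathcal F_\theta\le2c_0$. By continuity in time, $\mathcal F_\theta$ never exceeds $c_0$, and the first assertion follows. Next, $\theta|U_\ep|^3\le\theta^{-2}N(\theta|U_\ep|)^2$ by \eqref{w3}. Hence $\theta\|U_\ep\|_3^3\le3\mathcal F_\theta$. By Lemma \ref{poin} and the Sobolev embedding, also $\theta\|U_\ep\|_9^3\le C\mathcal D_\theta$. This gives \eqref{apriori}.
\end{proof}

\section{Global regularity: the case of $L^3$ data}\label{sec4}

We first remove the smoothness assumption.

\begin{proposition}\label{glob}
Let $u_0$ be admissible, and suppose that
\begin{equation}\label{smallth}
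\int_\Omega|U_0|^2\omega(\theta|U_0|)\le c_0
\end{equation}
for some $\theta\in[\ep,1]$. Then the Leray-Hopf solution is unique, is smooth for $t>0$, and satisfies \eqref{apriori} on $(0,\infty)$.
\end{proposition}

\begin{proof}
Mollify $U_0$ with a nonnegative radial kernel. This preserves admissibility. By convexity it does not increase $\mathcal F_\theta$, which is at most $c_0$ by \eqref{w2}. Proposition \ref{lyap} and Lemma \ref{serrin} give global smooth solutions for the mollified data, all satisfying \eqref{apriori}. By the energy identity and the Aubin--Lions lemma, a subsequence converges to a Leray-Hopf solution with datum $U_0$. The bound \eqref{apriori} passes to the limit by lower semicontinuity, and Lemma \ref{serrin} gives uniqueness and smoothness.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
The first part is Proposition \ref{glob} with $\theta=\ep$. Now assume \eqref{crit}, with $C_0=2c_0^{-1/2}$. Put
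$$
b=C_0(1+\|U_0\|_2),\qquad\theta=\min\{1,\,e^{-b}\|U_0\|_3^{-3}\}\ge\ep.
$$
Since $\omega$ increases and $\omega(s)/s$ decreases, we have $\omega(s)\le\omega(e^{-b})(1+e^bs)\le4b^{-2}(1+e^bs)$. Therefore
$$
\int_\Omega|U_0|^2\omega(\theta|U_0|)\le\frac4{b^2}\big(\|U_0\|_2^2+e^b\theta\|U_0\|_3^3\big)\le\frac4{C_0^2}=c_0.
$$
This is \eqref{smallth}. It implies \eqref{small}, because $\ep\le\theta$, and \eqref{apriori} gives \eqref{L3}.
\end{proof}

\section{Strong convergence I: the exact rate for $H^1$ data}\label{sec5}

In this section $u=(v,w)$ is the solution of (PEs) given by Lemma \ref{PE}. We write $U=(v,\ep w)$ and $Z=U_\ep-U=(V,\ep W)$, and we denote by $|f|_z$ the norm of $f(x_H,\cdot)$ in $L^2(-1,1)$.

The field $U$ satisfies \eqref{NSU} with the right-hand side $(0,0,\ep F)$, where $F=\partial_tw-\Delta w+u\cdot\nabla w$. Apply $-\int_0^z\nabla_H\cdot$ to the equation for $v$, and use $-\Delta_Hp=\nabla_H\cdot\nabla_H\cdot\overline{v\otimes v}$. This gives
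\begin{equation}\label{F}
F=\int_0^z\nabla_H\cdot\nabla_H\cdot\big(v\otimes v-\overline{v\otimes v}\big)\,dz'+2v\cdot\nabla_Hw.
\end{equation}
In particular,
\begin{equation}\label{Fz}
\partial_zF=\nabla_\ep\cdot\nabla_\ep\cdot(U\otimes U)-\nabla_H\cdot\nabla_H\cdot\overline{v\otimes v}.
\end{equation}

\begin{proposition}[Upper bound]\label{upper}
Let $\|v(0)\|_{H^1}\le R$. Let $U_\ep$ be either a Leray-Hopf solution with $Z(0)=0$, or a global smooth solution with any admissible datum. Then
$$
\|Z\|_E\le C_R\big(\|Z(0)\|_2+\ep^2\Lambda^{1/2}\big).
$$
\end{proposition}

\begin{proof}
We start from the relative energy inequality
\begin{equation}\label{rel}
\frac12\|Z(t)\|_2^2+\int_0^t\|\nabla Z\|_2^2\,ds\le\frac12\|Z(0)\|_2^2+\int_0^t(K_1+K_2)\,ds,
\end{equation}
where
$$
K_1=\int_\Omega\big((V,W)\cdot\nabla\big)Z\cdot U,\qquad K_2=-\ep^2\int_\Omega FW.
$$
For smooth $U_\ep$, it follows by testing the difference of the equations with $Z$. For Leray-Hopf solutions with $Z(0)=0$, it is established in the proof of \cite[Proposition 4.2]{LT}. There the right-hand side is the time integral of
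$$
-\ep^2\langle\partial_tw-\Delta w,W\rangle+\int_\Omega\big((V,W)\cdot\nabla\big)V\cdot v+\ep^2\int_\Omega(u_\ep\cdot\nabla W)w,
$$
which equals $K_1+K_2$, since $\int(u\cdot\nabla W)w=-\int(u\cdot\nabla w)W$.

In $K_1$ we integrate the term $W\partial_zZ\cdot U$ by parts in $z$. We then use $\partial_zW=-\nabla_H\cdot V$, $\max_z|W|\le C|\nabla Z|_z$ and $\max_z|U|\le C(|U|_z+|\partial_zU|_z)$, and obtain
\begin{equation}\label{K1}
|K_1|\le C\int_M|Z|_z|\nabla Z|_z\big(|U|_z+|\partial_zU|_z\big).
\end{equation}
The last factor is at most $C(|v|_z+|\nabla v|_z)$. By the Ladyzhenskaya inequality on $M$, and the Poincar\'e and Young inequalities,
$$
|K_1|\le\tfrac14\|\nabla Z\|_2^2+C\|v\|_{H^1}^2\|v\|_{H^2}^2\|Z\|_2^2.
$$

For $K_2$, set $a_j=|\nabla_H^jv|_z$ and $b=|W|_z$. By \eqref{F}, $|F|_z\le C(a_0a_2+a_1^2)$. We have two bounds on $b$. Incompressibility gives $\|b\|_2\le C\|\nabla Z\|_2$, and the Sobolev embedding on $M$ gives $\|b\|_4\le C\ep^{-1}\|\nabla Z\|_2$. With $q=4\Lambda$, it follows that
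$$
\|b\|_{2q/(q-2)}\le\|b\|_2^{1-4/q}\|b\|_4^{4/q}\le C\|\nabla Z\|_2.
$$
Moreover, $\|a_1\|_4^2\le C\|v\|_{H^1}\|v\|_{H^2}$, and $\|a_0\|_q\le Cq^{1/2}\|v\|_{H^1}$ by Trudinger's inequality. Hence
\begin{align}
|K_2|&\le C\ep^2\Lambda^{1/2}\|v\|_{H^1}\|v\|_{H^2}\|\nabla Z\|_2\nonumber\\
&\le\tfrac14\|\nabla Z\|_2^2+C\ep^4\Lambda\|v\|_{H^1}^2\|v\|_{H^2}^2.\label{K2}
\end{align}
The conclusion follows from \eqref{rel}, the Gronwall inequality and Lemma \ref{PE}.
\end{proof}

To show that the logarithm is needed, we place an eddy of width $\ep$ inside a shear of amplitude comparable to $|\log\ep|^{1/2}$.

\begin{proposition}[Lower bound]\label{lower}
For every sufficiently small $\rho>0$, and every $\ep$ sufficiently small in terms of $\rho$, there is a smooth admissible $v_0$, with $\|v_0\|_{H^1}\le C\rho$, such that
$$
\sup_{t\ge0}\|V(t)\|_2\ge c\rho^4\ep^2|\log\ep|^{1/2}.
$$
\end{proposition}

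\begin{proof}
Center the period cell at the origin, and let $\ell=|\log\ep|$. Fix a smooth function $\beta$, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. The function $\phi=\ell^{1/2}\beta(\log|x_H|/\log\ep)$ equals $\ell^{1/2}$ for $|x_H|\le\ep^{1/2}$. It satisfies $\|\phi\|_{H^1}\le C$ and $\|\phi\|_{H^2}\le C\ep^{-1/2}$. Fix also a smooth $\eta\ne0$ supported in the unit disc, and let $\eta_1,\eta_{11}$ be its first two derivatives in the first variable. With $e_1$ the unit vector in the $x$ direction, set
$$
v_0=\rho\big(\phi(x_H)+\eta_1(x_H/\ep)\big)\cos(\pi z)\,e_1,\qquad T=\rho^2\ep^2.
$$
Then $v_0$ is admissible, $\|v_0\|_{H^1}\le C\rho$, and $\|\Delta v_0\|_2\le C\rho/\ep$.

By Lemma \ref{PE}, the norm of $\Delta v_0-(u\cdot\nabla)v$ in $L^2(0,T;L^2)$ is at most $C\rho^2$. Testing the equation for $v-v_0$ with $\partial_tv$, we find
$$
\|\partial_tv\|_{L^2(0,T;L^2)}+\sup_{t\le T}\|\nabla(v-v_0)\|_2\le C\rho^2.
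$$
Hence $U'=U(t)-U(0)$ satisfies $\|U'\|_2\le C\rho^2\ep$ for $t\le T$. On the column $\Gamma=\{|x_H|\le\ep\}\times(-1,1)$, we have $U=\rho\ell^{1/2}U^s+\rho U^e+U'$, where
$$
U^s=(\cos\pi z,0,0),\qquad U^e=\big(\eta_1(x_H/\ep)\cos\pi z,\ 0,\ -\pi^{-1}\eta_{11}(x_H/\ep)\sin\pi z\big).
$$
Both fields have norm at most $C\ep$ in $L^2(\Gamma)$.

Let $\chi=\ep^{-1}\eta_1(x_H/\ep)\cos2\pi z$, and $Q(a,b)=\int_\Omega a\otimes b:\nabla_\ep^2\chi$. This form is symmetric, and $|Q(a,b)|\le C\ep^{-3}\|a\|_{L^2(\Gamma)}\|b\|_{L^2(\Gamma)}$. Direct integration gives
$$
Q(U^s,U^s)=0,\qquad2Q(U^s,U^e)=\ep^{-1}\|\eta_{11}\|_2^2.
$$
Consequently, for $t\le T$, and for $\rho$ and $\ep$ small,
\begin{equation}\label{Q}
Q(U,U)\ge\ep^{-1}\rho^2\big(\ell^{1/2}\|\eta_{11}\|_2^2-C\rho\ell^{1/2}-C\big)\ge c\ep^{-1}\rho^2\ell^{1/2}.
\end{equation}

The field $\Theta=(4\pi^2\eta(x_H/\ep)\cos2\pi z,\ 0,\ \ep\partial_z\chi)$ is a fixed smooth function of $(x_H/\ep,z)$, and $\nabla_\ep\cdot\Theta=0$. We test the equation for $Z$ with $\Theta$. Since $-\int_\Omega F\partial_z\chi=Q(U,U)$ by \eqref{Fz}, we get
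\begin{align*}
\ep^2\int_0^TQ(U,U)\,dt={}&\int_\Omega Z(T)\cdot\Theta-\int_0^T\!\!\int_\Omega Z\cdot\Delta\Theta\\
&-\int_0^T\!\!\int_\Omega(Z\otimes U+U\otimes Z+Z\otimes Z):\nabla_\ep\Theta.
\end{align*}
For any smooth periodic $h$, we have $|\int\ep Wh|\le C\ep\|V\|_2\|\nabla_Hh\|_2$. So the first two terms on the right are at most $C\ep\sup_t\|V\|_2$. By Proposition \ref{upper}, the last term is at most
$$
CT\ep^{-1}\sup_{t\le T}\|Z\|_2\big(\|U\|_{L^2(\Gamma)}+\|Z\|_2\big)\le C\ep^4\ell.
$$
By \eqref{Q}, the left-hand side is at least $c\rho^4\ep^3\ell^{1/2}$, and the conclusion follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Part (i) follows from Proposition \ref{upper} and $\|W\|_2\le C\|\nabla V\|_2$. Part (ii) follows from Proposition \ref{lower}, with $\rho$ fixed so that $C\rho\le R$.
\end{proof}

\section{Strong convergence II: $H^2$ data and finite energy data}\label{sec6}

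We now combine the estimates of the last two sections.

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
(i) Let $R=\|v_0\|_2$ and $K=\|v_0\|_{H^2}$. By interpolation,
$$
\|v_0\|_3\le CR^{3/4}K^{1/4},\qquad\|w_0\|_2\le CR^{1/2}K^{1/2},\qquad\|w_0\|_3\le CR^{1/4}K^{3/4}.
$$
For $\ep$ in the stated range, these give
$$
\|U_0\|_2\le C(1+R),\qquad\ep\|U_0\|_3^3\le C(1+R)^3e^{-C_1(1+R)}.
$$
So \eqref{crit} holds if $C_1$ is large, and the solution is global and strong. If $\ep$ is below the threshold $\ep_0(K)$ of \cite{LT}, then \eqref{LTH2} is proved there. For the remaining $\ep\ge\ep_0(K)$, we combine \eqref{L3}, \eqref{H1} and the $H^2$ bound for (PEs) in \cite[Corollary 3.1]{LT}. They bound the left-hand side of \eqref{LTH2} by $C(K)\le C(K)\ep_0(K)^{-1}\ep$.

(ii) Let $R=\|u_0\|_2$ and $T=e^{C_1(1+R)}\ep^{4/3}$. The energy inequality gives $\int_0^\infty\|U_\ep\|_3^4\,dt\le CR^4$. Hence there is $s\in(0,T)$ from which \eqref{EI} holds, and for which
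$$
\ep\|U_\ep(s)\|_3^3\le C\ep R^3T^{-3/4}\le e^{-C_0(1+R)},
$$
provided $C_1$ is large. Theorem \ref{thm1}, applied from time $s$, gives the smoothness.

Now let $\ep\to0$ along a sequence, and fix $\tau>0$. By Fatou's lemma, there are $s\in(0,\tau)$ and a subsequence along which $U_\ep(s)$ is bounded in $H^1$. Since $\|w_\ep\|_2\le C\|\nabla v_\ep\|_2$, a further subsequence of $U_\ep(s)$ converges in $L^2$ to a field $(v^s,0)$, with $v^s\in H^1$ admissible. For small $\ep$, the solution $U_\ep$ is smooth on $[s,\infty)$. By Proposition \ref{upper}, it converges in $E(s,\infty)$ to $(v,0)$, where $v$ is the strong solution of (PEs) with $v(s)=v^s$. A diagonal argument gives one subsequence that converges in $E(\tau,\infty)$ for every $\tau>0$.

It remains to control short times. By the energy inequality,
\begin{equation}\label{short}
\|U_\ep(t)-U_0\|_2^2+2\int_0^t\|\nabla U_\ep\|_2^2\,ds\le2\int_\Omega U_0\cdot(U_0-U_\ep(t)).
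\end{equation}
Let $\varphi=(\varphi_H,\varphi_3)$ be smooth and admissible. We test \eqref{NSU} with $(\varphi_H,\ep\varphi_3)$, and use $\|u_\ep\|_2\le C\|\nabla U_\ep\|_2$. This bounds the right-hand side of \eqref{short} by
$$
4R\|u_0-\varphi\|_2+C_\varphi(R+R^2)t^{1/2}.
$$
As $\varphi$ is arbitrary, the left-hand side of \eqref{short} tends to zero with $t$, uniformly in $\ep$. So the subsequence converges in $E$, and $v(t)\to v_0$ in $L^2$ as $t\to0$.
\end{proof}

\section{Loss of convergence: data of size $|\log\ep|^{1/2}$}\label{sec7}

Smooth planar data give global smooth planar solutions of both systems. Let $k$ be a large integer multiple of $2\pi/L_1$. For data of period $2\pi/k$ in $x$, the solutions have the form
$$
v=k\Psi_z(kx,z,k^2t)\,e_1,\qquad w=-k^2\Psi_x(kx,z,k^2t),
$$
where $\Psi$ is $2\pi$-periodic in $x$, and odd and $2$-periodic in $z$. Put $\nu=k^{-2}$ and $\alpha=\ep^2k^2$. Let $\beta=\alpha$ for (SNS), and $\beta=0$ for (PEs). The vorticity $\Psi_{zz}+\beta\Psi_{xx}$ is transported by $(\Psi_z,-\Psi_x)$ and diffused by $\partial_x^2+\nu\partial_z^2$.

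Let $S(z)$ be smooth, even, $2$-periodic and of mean zero, and let $S_\tau=e^{\tau\partial_z^2}S$. The shear $\Psi_z=S_{\nu t}$ solves both systems. For a perturbation $\psi$ of its stream function, $\zeta=\psi_{zz}+\beta\psi_{xx}$ satisfies
\begin{equation}\label{pert}
\partial_t\zeta+S_{\nu t}\zeta_x-S_{\nu t}''\psi_x-\zeta_{xx}-\nu\zeta_{zz}=-\partial_x(\psi_z\zeta)+\partial_z(\psi_x\zeta).
\end{equation}
Let $X=L^2(0,1;\mathbb C)$, with norm $\|\cdot\|$ and bilinear pairing $\langle f,h\rangle=\int_0^1fh\,dz$. Let $B_\beta=(\beta-\partial_z^2)^{-1}$, with Dirichlet conditions, and $B=B_0$. Then $\|B_\beta\|\le1$ and $B-B_\beta=\beta BB_\beta$. For the coefficient $\zeta_n$ of $e^{inx}$, the linear part of \eqref{pert} is
\begin{equation}\label{lin}
\partial_t\zeta_n=-in\big(S_{\nu t}+S_{\nu t}''B_{\beta n^2}\big)\zeta_n-n^2\zeta_n+\nu\partial_z^2\zeta_n,
\end{equation}
again with Dirichlet conditions. We denote its evolution operator by $P_n^\beta(t,s)$, and set
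$$
\mathcal R=S+S''B,\qquad\mathcal L=-i\mathcal R-1.
$$

We first choose the shear and the perturbation. The function $D$ below describes the difference between the two linearized flows, to first order in $\alpha$.

\begin{proposition}[Choice of the shear]\label{spec}
One can choose $S$ so that the following hold.

(i) The spectrum of $\mathcal R$ lies in $\{|\mathrm{Im}\,\xi|\le2\}$. There are $\mu\in(\frac34,1)$ and a splitting $X=X_+\oplus X_-$ into closed $\mathcal L$-invariant subspaces, with $X_+\subset C_c^\infty(0,1)$ finite-dimensional. The spectrum of $\mathcal L$ has real part $1$ on $X_+$, and real part less than $\mu$ on $X_-$.

(ii) There is $f\in X_-\cap C_c^\infty(0,1)$ such that
$$
D(t)=e^{t\mathcal L}Bf+i\int_0^te^{(t-s)\mathcal L}S''B^2e^{s\mathcal L}f\,ds
$$
satisfies $e^{-\mu t}\|D(t)\|\to\infty$ as $t\to\infty$.
\end{proposition}

\begin{proof}
The operator $\mathcal R$ is real, and is a compact perturbation of a bounded self-adjoint operator. So its non-real spectrum consists of isolated eigenvalues of finite algebraic multiplicity, in conjugate pairs. Its transpose is $\mathcal R^t\phi=S\phi+B(S''\phi)$. Let $\xi\notin\mathbb R$, and let $\phi_*$ be smooth and vanish at $0$ and $1$. Then $(\mathcal R^t-\xi)\phi=\phi_*$ if and only if $\phi$ is smooth, vanishes at $0$ and $1$, and satisfies
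\begin{equation}\label{ray}
\big((S-\xi)^2\phi'\big)'=(S-\xi)\phi_*''.
\end{equation}
Thus $\xi$ is an eigenvalue exactly when $\int_0^1(S-\xi)^{-2}dz=0$, and then $\phi=\int_0^z(S-\xi)^{-2}dz'$ is an eigenfunction of $\mathcal R^t$.

Take $S$ with $S(1-z)=-S(z)$, $|S|\le1$, and $S=1$ on $[0,\frac12-\delta]$. For $\xi=ib$, the integral equals $\int_0^1(S^2-b^2)(S^2+b^2)^{-2}dz$. This is negative for $b=2$, and positive for $b=\frac12$ if $\delta$ is small. So there is a non-real eigenvalue. We multiply $S$ by a positive constant, so that the largest imaginary part of an eigenvalue is $2$. Let $X_+$ be the spectral subspace of the eigenvalues with imaginary part $2$, and $X_-$ the complementary spectral subspace. The relation $(\mathcal R-\xi)h=h_*$ reads $(S-\xi)h=h_*-S''Bh$. Since $S''\in C_c^\infty(0,1)$, induction along Jordan chains gives $X_+\subset C_c^\infty(0,1)$. This proves (i).

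Fix an eigenvalue $\xi$ with $\mathrm{Im}\,\xi=2$, let $\phi$ be as above, and let $\lambda=-i\xi-1$. For $f\in X_-$, let $h\in X_-$ solve $f=(\lambda-\mathcal L)h=i(\mathcal R-\xi)h$. As $t\to\infty$,
$$
e^{-\lambda t}\langle D(t),\phi\rangle\to\langle Bf,\phi\rangle+i\langle S''B^2h,\phi\rangle=i\langle h,\chi\rangle,
$$
where $\chi=(\mathcal R^t-\xi)B\phi+B^2(S''\phi)$. We have $\mathrm{Re}\,\lambda=1>\mu$, and $X_-\cap C_c^\infty$ is dense in $X_-$. So it suffices to show that $\chi$ does not annihilate $X_-$.

Suppose that it does. Then $\chi$ is a sum of generalized eigenfunctions of $\mathcal R^t$, for non-real eigenvalues. By \eqref{ray} and induction along Jordan chains, $\chi'=r(S)$ for some smooth function $r$. On the other hand, using $(\mathcal R^t-\xi)\phi=0$, we compute $\chi''=2S'(B\phi)'$. On the open set $\{S'\ne0\}$ we thus have $2(B\phi)'=r'(S)$, and therefore $-2\phi=r''(S)S'$. Let $[0,z_0]$ be the largest initial interval on which $S$ is constant. Approaching $z_0$ through points of $\{S'\ne0\}$, we get $\phi(z_0)=0$. But $\phi(z_0)=z_0(S(0)-\xi)^{-2}\ne0$, a contradiction.
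\end{proof}

From now on $S,\mu,f$ are fixed. For $h=h_++h_-\in X_+\oplus X_-$, we use the equivalent norm $|h|=\max\{\|h_+\|,\|h_-\|\}$.

\begin{proposition}[Separation of the linearized flows]\label{sep}
There is $T>0$ with the following property. Let $\ep$ be small, and $J=\lceil2|\log\ep|\rceil$. One can choose $k$ with $cJ\le k^2\le CJ$, and $h_0\in f+X_+$ with $|h_0|=\|f\|$, such that, for $\beta\in\{0,\alpha\}$,
\begin{equation}\label{growth}
\|P_n^\beta((j+1)T,jT)\|\le e^{5T/4}\qquad(n\in\mathbb Z,\ 0\le j<J).
\end{equation}
Moreover, for some $H\ge1$, the vectors $h_j^\beta=e^{-\mu jT}P_1^\beta(jT,0)(1+\beta B)h_0$ satisfy
\begin{equation}\label{orbits}
|h_j^\beta|\le2H\quad(0\le j\le J),\qquad(h_J^0)_+=0,\qquad\|(h_J^\alpha)_+\|=H.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix $n$ and $t\ge0$. We claim that, as $\nu,\beta,\nu s\to0$, the operators $P_n^\beta(s+t,s)$ converge strongly to $e^{-t(in\mathcal R+n^2)}$, and
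\begin{equation}\label{normconv}
\limsup\big\|P_n^\beta(s+t,s)-e^{-t(in\mathcal R+n^2)}\big\|\le2.
\end{equation}
If the term with $B_{\beta n^2}$ is removed from \eqref{lin}, the evolution operator is a contraction. It converges strongly to $e^{-t(inS+n^2)}$, because for $h\in C_c^\infty(0,1)$ the function $e^{-t(inS+n^2)}h$ solves that equation up to an error $o(1)$ in $X$. The adjoints converge strongly for the same reason. The removed term converges in norm to the compact operator $-inS''B$. Now expand $P_n^\beta$ in the Dyson series with respect to this term. Each summand containing a compact factor converges in norm, by dominated convergence. The one remaining summand and its limit are contractions. This proves the claim.

\emph{Step 2.} For $n=0$ and for $|n|\ge\|S''\|_\infty$, the energy estimate shows that $P_n^\beta$ is a contraction. For the finitely many other $n$, the spectrum of $-in\mathcal R-n^2$ has real part at most $2|n|-n^2\le1$. Put
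$$
A=e^{T(\mathcal L-\mu)},\qquad A_j^\beta=e^{-\mu T}P_1^\beta((j+1)T,jT).
$$
By Proposition \ref{spec} and \eqref{normconv}, we can fix $T$ large, and then $\tau_0$ small, so that the following holds. Whenever $\nu,\alpha,\nu JT\le\tau_0$, we have \eqref{growth}, and for $j<J$ and all $h$,
$$
\|Ah_+\|\ge4\|h_+\|,\qquad\|Ah_-\|\le\tfrac14\|h_-\|,\qquad|A_j^\beta h-Ah|\le\tfrac14|h|.
$$
Let $k$ be the smallest positive multiple of $2\pi/L_1$ with $k^2\ge JT/\tau_0$. Then $\nu,\alpha\to0$ as $\ep\to0$, so these conditions hold. With $\mathcal C=\{h:\|h_+\|\ge\|h_-\|\}$, we get
\begin{equation}\label{cone}
\|(A_j^\beta h)_-\|\le\tfrac12|h|\quad(h\in X),\qquad\|(A_j^\beta h)_+\|\ge\tfrac{15}4|h|\quad(h\in\mathcal C).
\end{equation}
In particular, each $A_j^\beta$ maps $\mathcal C\setminus\{0\}$ into itself.

\emph{Step 3.} By \eqref{cone}, the map $h\mapsto(A_{J-1}^0\cdots A_0^0h)_+$ is injective on $X_+$, and hence bijective. So there is $h_0\in f+X_+$ with $(h_J^0)_+=0$. None of the $h_j^0$ can then lie in $\mathcal C\setminus\{0\}$. Thus $|h_j^0|=\|(h_j^0)_-\|$, and \eqref{cone} gives $|h_j^0|\le|h_0|=\|f\|$. As $\ep\to0$, the vectors $h_0$ stay in a compact set. By Step 1, each of their limit points has a bounded orbit under $A$, and so lies in $X_-$. Hence $h_0\to f$.

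\emph{Step 4.} Let $D_j=(h_j^\alpha-h_j^0)/\alpha$. For $n=1$, the two generators in \eqref{lin} differ by $i\alpha S_{\nu t}''BB_\alpha$. By Duhamel's formula,
$$
D_{j+1}=A_j^\alpha D_j+q_j,\qquad|D_0|\le C_*,\quad|q_j|\le C_*,
$$
with $C_*$ independent of $\ep$ and $j$. The same formula, together with Steps 1 and 3, gives $D_j\to e^{-\mu jT}D(jT)$ for each fixed $j$. By Proposition \ref{spec}(ii), the first index $j_0$ with $|D_{j_0}|>2C_*$ exists and stays bounded as $\ep\to0$. By \eqref{cone}, $\|(D_{j_0})_-\|\le2C_*$, so $D_{j_0}\in\mathcal C$. By induction, \eqref{cone} then gives $D_{j+1}\in\mathcal C$ and $|D_{j+1}|\ge3|D_j|$ for $j\ge j_0$. Therefore
$$
H:=\alpha|D_J|\ge c\,\ep^23^J\to\infty,
$$
and $|h_j^\beta|\le\|f\|+H$. This proves \eqref{orbits}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
(i) Let $a=\eta\nu^{1/2}$, with $\eta>0$ a small constant, and $\delta=ae^{-\mu JT}/H$. In both systems we perturb the shear by
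$$
\psi|_{t=0}=-2\delta\,\mathrm{Re}\,(e^{ix}Bh_0).
$$
Since $Bh_0$ is affine near $0$ and $1$, and vanishes at these points, its odd periodic extension is smooth. The resulting datum is admissible and planar, and
$$
\|v_0\|_{H^2}\le Ck(1+\delta k^2)\le C|\log\ep|^{1/2}.
$$
We have $\zeta_1(0)=\delta(1+\beta B)h_0$. For $I_j=[jT,(j+1)T]$, with $j<J$, set
$$
[\zeta]_j=\sum_n\Big(\sup_{I_j}\|\zeta_n\|+|n|\,\|\zeta_n\|_{L^2(I_j;X)}\Big).
$$
Let $\zeta^L$ solve the linearized problem with the same datum, and let $r=\zeta-\zeta^L$. By \eqref{orbits}, $[\zeta^L]_j\le Cae^{-\mu(J-j)T}$.

Since $\|\psi_n\|_\infty+\|\partial_z\psi_n\|_\infty\le C\|\zeta_n\|$, the products in \eqref{pert} satisfy
$$
\sum_n\Big(\|(\psi_z\zeta)_n\|_{L^2(I_j;X)}+\|(\psi_x\zeta)_n\|_{L^2(I_j;X)}\Big)\le C[\zeta]_j^2.
$$
The energy estimate for $r_n$ reads
$$
\frac d{dt}\|r_n\|^2+n^2\|r_n\|^2\le C\|r_n\|^2+C\|(\psi_z\zeta)_n\|^2+\nu^{-1}\|(\psi_x\zeta)_n\|^2.
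$$
On $I_j$, split $r$ into the linear evolution of $r(jT)$ and the response to the right-hand side of \eqref{pert}. With $b_j=\sum_n\|r_n(jT)\|$, the last two estimates and \eqref{growth} give
$$
b_{j+1}\le e^{5T/4}b_j+C\nu^{-1/2}[\zeta]_j^2,\qquad[r]_j\le Cb_j+C\nu^{-1/2}[\zeta]_j^2.
$$
Let $Y=\max_{j<J}e^{\mu(J-j)T}[\zeta]_j$. Since $b_0=0$ and $2\mu>\frac54$, we obtain
\begin{equation}\label{rem}
[r]_j\le C\nu^{-1/2}\sum_{l\le j}e^{5(j-l)T/4}[\zeta]_l^2\le C\nu^{-1/2}Y^2e^{-2\mu(J-j)T}.
\end{equation}
Hence $Y\le Ca+C\nu^{-1/2}Y^2$. The same inequality holds when all intervals are cut off at a time $t$. The corresponding $Y(t)$ is continuous, and $Y(0)\le Ca$. For small $\eta$ we conclude that $Y\le Ca$. By \eqref{rem}, the two solutions satisfy
$$
\zeta_1^\beta(JT)=\frac aH\,h_J^\beta+O(\eta a)\qquad\mbox{in }X.
$$

Let $\varphi=(\psi_1^\alpha-\psi_1^0)(JT)$. Since $\partial_z^2\psi_1^\beta=\zeta_1^\beta+\beta\psi_1^\beta$, it follows from \eqref{orbits} that
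$$
\|(\varphi'')_+\|\ge a-C(\eta+\alpha)a\ge a/2,
$$
once $\eta$ is fixed small enough. The projection onto $X_+$ is given by pairings with generalized eigenfunctions of $\mathcal R^t$. These are smooth and vanish at $0$ and $1$. An integration by parts therefore gives $\|\varphi'\|\ge ca$. In the original variables, at time $JT/k^2$, we get $\|V_\ep\|_2\ge cka=c\eta$.

(ii) Let $R=\|v_0\|_{H^1}$ and $\sigma(t)=\|\nabla\partial_zv\|_2$. For planar solutions of (PEs), $\bar v=0$, and $\partial_zv$ satisfies a transport-diffusion equation without source. Hence $\int_0^\infty\sigma^2dt\le R^2$. The Sobolev embedding in $x$ gives $\|v\|_\infty+\sup_x|\partial_zv|_z\le C\sigma$, and so $\|(u\cdot\nabla)v\|_2\le C\sigma\|\nabla v\|_2$. Testing (PEs) with $-\Delta v$, we find
$$
\sup_{t\ge0}\|v\|_{H^1}^2+\int_0^\infty\|v\|_{H^2}^2\,dt\le e^{C(1+R^2)}.
$$
Estimate \eqref{K1} now gives $|K_1|\le C(\sigma+\ep\|v\|_{H^2})\|Z\|_2\|\nabla Z\|_2$. By \eqref{rel}, \eqref{K2} and the Gronwall inequality,
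$$
\|Z\|_E\le\ep^2\Lambda^{1/2}\exp\big\{C(1+R^2)+\ep^2e^{C(1+R^2)}\big\}.
$$
This is at most $\ep$ if $R\le c|\log\ep|^{1/2}$, with $c$ and $\ep$ small.
\end{proof}

\end{document}
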